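\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\one}{\mathbf{1}}

\title{Multiple competition-based FDR control with data-driven tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When each hypothesis comes with several decoys, or knockoffs, there are many ways to hold the competition between them and the original score. \citet{emery} proved finite-sample FDR control for a competition whose tuning parameters are fixed in advance. We determine the cost of choosing among $K$ competitions after seeing the data. If $z=\sqrt{2\log K}+o(1)$ standard errors are added to the estimated number of false discoveries, then reporting the longest resulting list controls the FDR, for any number of hypotheses. This is optimal up to the $o(1)$ term, even among procedures not based on competition. We also give a condition under which a data-driven choice needs no correction. It contains the theorem of Emery et al.\ and shows that their finite-decoy Storey procedure controls the FDR when its parameter $\lambda$ is fixed. With their data-driven $\lambda$, we show that it does not.
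\end{abstract}

\noindent{\sc Keywords:} false discovery rate, target-decoy competition, multiple knockoffs, post hoc selection

\section{Introduction}

In tandem mass spectrometry, the false discovery rate (FDR) among the reported peptides is usually controlled by letting each peptide compete against a shuffled copy of itself, called a decoy \citep{elias}. Decoy wins then estimate how many of the reported peptides are wrong. The knockoff filter of \citet{bc} selects variables by the same mechanism.

\citet{emery} extended this approach to $d$ decoys per hypothesis. Their meta-procedure depends on two thresholds, $c$ and $\lambda$, and on a map $\varphi$. Their main theorem shows that it controls the FDR when these are pre-determined. However, none of the fixed choices they examined was consistently the most powerful. The procedures they recommend therefore set $c$ and $\lambda$ from the data, and FDR control for those procedures is supported only by simulation.

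In this paper we allow the competition to be chosen from the data. A competition has a known ratio $w$, the odds that a true null is an original win rather than a decoy win. The usual rule accepts a list with $T$ original wins and $D$ decoy wins if $w(1+D)\le\alpha T$. We require instead that
\begin{equation}\label{adm}
w(1+D)+z\sqrt{(1+w)\alpha T}\le\alpha T .
\end{equation}
Theorem~\ref{main} shows that one may report the longest such list among $K$ competitions, where $z=\sqrt{2\log K}+o(1)$ as $K\to\infty$ with the ratios bounded. The value of $z$ does not depend on $\alpha$ or on the number of hypotheses. With a slight randomization of $z$, the competitions may also use different score functions. Theorem~\ref{lower} shows that $z$ cannot be reduced by more than $o(1)$. Finally, Theorem~\ref{free} identifies selection rules for which $z=0$ is safe.

\section{Background}

\subsection{The meta-procedure}

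We test $H_1,\dots,H_m$, and $N$ denotes the set of true nulls. The false discovery proportion (FDP) of a list $R$ is $|R\cap N|/(|R|\vee1)$, and the FDR is its expectation. Each $H_i$ has an original score and $d$ decoy scores. Let $d_1=d+1$, and let $r_i$ be the rank of the original among these $d_1$ scores, with 1 the lowest and ties broken at random.

Given all the unordered sets of scores and the ranks of the false nulls, we assume that the true null ranks are independent and uniform. This follows from the conditional null exchangeability of \citet{emery}. In particular it holds with \emph{iid decoys}, meaning that the $d_1$ scores of each true null are iid and independent of all other scores.

Fix $c=i_c/d_1$ and $\lambda=i_\lambda/d_1$ with $1\le i_c\le i_\lambda\le d$, and put $w=c/(1-\lambda)$.
\begin{itemize}
\item If $r_i>d_1-i_c$, then $H_i$ is an original win. Its label is $L_i=1$, and $W_i$ is its original score.
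\item If $r_i\le d_1-i_\lambda$, then $H_i$ is a decoy win. Its label is $L_i=-1$, and $W_i$ is its score of rank $\varphi(r_i)$.
\item Otherwise $L_i=0$, and the score $W_i$ plays no role.
\end{itemize}
The possibly randomized map $\varphi$ must be \emph{balanced}: it carries the uniform distribution on the bottom $d_1-i_\lambda$ ranks to the uniform distribution on the top $i_c$ ranks. The \emph{mirandom} map of Emery et al.\ is balanced and reverses order: if $r<r'$, then $\varphi(r)\ge\varphi(r')$ whatever the random draws.

Sort the hypotheses by decreasing $W_i$. Among the first $t$, let $T_t$, $D_t$ and $V_t$ count the original wins, the decoy wins and the true null original wins. We call the set of these $T_t$ original wins a \emph{list}. The meta-procedure reports the list given by the largest $t$ with $w(1+D_t)\le\alpha(T_t\vee1)$, if there is one. Theorems 1 and 2 of \citet{emery}, which build on \citet{bc} and \citet{lf16}, show that its FDR is at most $\alpha$.

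\subsection{Data-driven tuning}

The finite-decoy Storey procedure (FDS) of Emery et al.\ starts from the empirical p-values $\tilde p_i=(d_1-r_i+1)/d_1$. It selects $\lambda$ by a sequence of binomial tests. Then, writing $R(j)=\#\{i:\tilde p_i\le j/d_1\}$, it follows \citet{sts} in computing
\begin{equation}\label{fds}
j^*=\max\Big\{0\le j\le i_\lambda:\ \frac{(1+m-R(i_\lambda))\,j}{d_1-i_\lambda}\le\alpha\,(R(j)\vee1)\Big\},
\end{equation}
and applies mirandom with $i_c=j^*\vee1$. Their other proposal, LBM, uses resampling to decide whether it is safe to pick the method that makes the most discoveries.

\section{Controlling the FDR with data-driven tuning}

\subsection{Why is a correction needed?}

Even the mild use of the data in FDS can push the FDR above $\alpha$.

\begin{example}\label{ex}
Take $d=2$ and $\alpha=1/1000$. There are six true nulls with iid continuous scores, and 1000 false nulls whose original scores exceed all other scores. Let $n^-$ and $n^+$ count the p-values equal to $2/3$ and to $1$. FDS sets $\lambda=2/3$ if $P(\mathrm{Bin}(n^-+n^+,1/2)\ge n^-)\le0.1$, and $\lambda=1/3$ otherwise. With six true nulls, the first case occurs exactly when $n^+=0$ and $n^-\ge4$. In either case \eqref{fds} gives $c=1/3$. Hence $W_i$ is the largest score of $H_i$, and the sorted true null ranks are iid uniform.

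All the false nulls are reported. If $\lambda=1/3$, so are the true null original wins that precede the second p-value above $1/3$. Counted on all outcomes, these wins have expected number
\[
\frac13\sum_{j=0}^{5}(1+2j)3^{-j}=\frac{722}{729}.
\]
If $\lambda=2/3$, there are no decoy wins, so the later original wins are reported too. The 15 outcomes with $(n^-,n^+)=(4,0)$ contain 18 such later wins in total, and the 6 outcomes with $(5,0)$ contain 4. Each outcome has probability $1/729$. The number $V$ of false discoveries thus has mean $744/729$, and
\[
\mathrm{FDR}=E\frac{V}{1000+V}\ge\frac{744}{729\cdot1006}>1.014\,\alpha .
\]
\end{example}

This excess is too small to conflict with the simulations of Emery et al., but it rules out an exact guarantee.

\subsection{Candidates and the joint NLCP}

Write the data as $X=(X_1,\dots,X_m)$, where the random vector $X_i$ holds everything pertaining to $H_i$, including auxiliary randomization. A \emph{candidate} $\theta$ consists of a ratio $w_\theta>0$ and of rules that compute a label $L_i^\theta\in\{-1,0,1\}$ and a score $W_i^\theta$ from $X_i$. Ties between scores are broken by a fixed ordering of the indices. An independent random ordering is covered by conditioning on it. We consider a pre-determined family of $K$ candidates, and put $\bar w=\max_\theta w_\theta$.

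The next condition is our version of the null labels conditional probabilities property (NLCP) of Emery et al. For a single candidate with $X_i=(L_i,W_i)$, their property implies ours.

\begin{defn}
The \emph{joint NLCP} holds if, for every $\theta$ and every $i\in N$,
\[
P(L_i^\theta=1\mid W_i^\theta,X_{-i})\le w_\theta\,P(L_i^\theta=-1\mid W_i^\theta,X_{-i}).
\]
\end{defn}

\begin{defn}
The family is \emph{monotone} if the following holds for all $\theta,\theta'$ and $i$. Let $x_i$ and $x_i'$ be possible values of $X_i$ that $\theta$ labels $1$ and $-1$, respectively. If $\theta'$ labels $x_i'$ an original win, then it labels $x_i$ an original win with at least as large a score. If $\theta'$ labels $x_i$ a decoy win, then it labels $x_i'$ a decoy win with at least as large a score.
\end{defn}

For instances of the meta-procedure we condition throughout on the unordered sets of scores, so that $X_i$ consists of $r_i$ and the draws made by the maps. Fix a true null and one of the top $i_c$ ranks. Given $X_{-i}$, that rank supplies $W_i$ through an original win with probability $1/d_1$. It does so through a decoy win with probability $(1-\lambda)/i_c=1/(wd_1)$. Thus any family of balanced maps satisfies the joint NLCP.

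Any family of mirandom procedures is also monotone. Indeed, $x_i'$ has a lower rank than $x_i$, and the mirandom map reverses order.

\subsection{A corrected procedure for choosing among the candidates}

Call a list \emph{$z$-admissible} if it satisfies \eqref{adm} with the ratio $w$ of its candidate. Let $T^*(z)$ be the largest size of a $z$-admissible list over all candidates, or 0 if there is none.

\medskip\noindent\emph{Input:} the labels and scores of the $K$ candidates.

\smallskip\noindent\emph{Parameters:} the level $\alpha\in(0,1)$ and a margin $\zeta$.

\smallskip\noindent\emph{Procedure:}
\begin{enumerate}
\item Compute $T^*=T^*(\zeta)$.
\item Call a list with counts $(T,D)$ and ratio $w$ \emph{certified} if $T\le T^*$ and
\begin{equation}\label{cert}
w(1+D)+\zeta\sqrt{(1+w)\alpha T^*}\le\alpha T .
\end{equation}
\item Report any certified list, or nothing if there is none.
\end{enumerate}
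A longest $\zeta$-admissible list is always certified, and it is the default choice in step 3.

\begin{thm}\label{main}
Assume the joint NLCP, let $z\ge3$, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The family is monotone, $e^{z^2/2}\ge10z\sum_\theta\sqrt{1+w_\theta}$, and $\zeta=z$.
\item[(b)] The family is arbitrary, $e^{z^2/2}\ge25z^3K\sqrt{1+\bar w}$, and $\zeta=z+\xi/z$, where $\xi$ is a standard exponential variable independent of the data.
\end{enumerate}
Then, with an empty maximum equal to 0,
\[
E\Big[\max_{R\text{ certified}}\FDP(R)\Big]\le\alpha .
\]
In particular, the FDR is at most $\alpha$ however the list in step 3 is chosen.
\end{thm}

\begin{rem}\label{oracle}
Suppose that some candidate, run without correction at a level $\alpha'<\alpha$, makes $T\ge\zeta^2(1+w)\alpha/(\alpha-\alpha')^2$ discoveries. Its list is then $\zeta$-admissible, so $T^*\ge T$. On every data set, we therefore match the best candidate in hindsight at a level lower by a relative amount $\zeta\sqrt{(1+w)/(\alpha T)}$.
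\end{rem}

The idea of the proof is as follows. Put $\sigma=\sqrt{\alpha T^*}$. The correction holds the FDP below $\alpha$ by a relative amount of order $1/\sigma$, and this saving must pay for occasional large errors. A plain union bound fails, because $\sigma$ is random. Short lists have errors of constant order, while the saving may be arbitrarily small. We will bound the error at each scale by a multiple of the probability that $\sigma$ does not exceed that scale. The resulting series is comparable to the expected saving.

\subsection{A leave-$k$-out lemma}

Fix a candidate and drop it from the notation. For $k\ge1$ define
\[
M_k(v,D)=\prod_{l=0}^{k-1}\frac{v-l}{w(D+1+l)} .
\]
For integers $v,D\ge0$ this equals $w^{-k}\binom vk/\binom{D+k}k$. The next lemma extends the leave-one-out argument of \citet{bcs} to $k$ hypotheses and localizes it to an event.

\begin{lem}\label{flip}
Assume the joint NLCP. Let $\mathcal C\subset\mathbb Z^3$, and let $\tau$ be the largest $t$ with $(T_t,V_t,D_t)\in\mathcal C$, or 0 if there is none. Let $A$ and $B$ be measurable sets of data with the following property. If $x\in A$, if $I$ consists of $k$ original wins among its first $\tau$ hypotheses, and if $x'$ agrees with $x$ outside $I$ and makes all of $I$ decoy wins, then $x'\in B$. Then
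\[
E[M_k(V_\tau,D_\tau)\one_A]\le P(B).
\]
\end{lem}

\begin{proof}
For $I\subset N$ with $|I|=k$, let $\mathcal G_I$ be the $\sigma$-field generated by $X_{-I}$ and $(W_i)_{i\in I}$. It determines the order of the hypotheses and all labels outside $I$. Let $\tau_I$ be the value that $\tau$ takes when the labels in $I$ are set to 1. Let $D_I$ count the decoy wins outside $I$ among the first $\tau_I$ hypotheses. Then
\[
g_I=\one\{I\text{ lies among the first }\tau_I\text{ hypotheses}\}\Big/\binom{D_I+k}{k}
\]
is $\mathcal G_I$-measurable, and
\begin{equation}\label{expand}
M_k(V_\tau,D_\tau)=w^{-k}\sum_I g_I\one\{L_I\equiv1\}.
\end{equation}
Applying the joint NLCP to the members of $I$ one at a time gives
$P(L_I\equiv1\mid\mathcal G_I)\le w^kP(L_I\equiv-1\mid\mathcal G_I)$.

Fix values of $X_{-I}$ and $(W_i)_{i\in I}$ for which $g_I>0$. If $A\cap\{L_I\equiv1\}$ has positive conditional probability, then it contains a data set with these values. By hypothesis, every data set with these values and $L_I\equiv-1$ then lies in $B$. In all cases, therefore,
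\[
g_I\,P(A\cap\{L_I\equiv1\}\mid\mathcal G_I)\le w^kg_I\,P(B\cap\{L_I\equiv-1\}\mid\mathcal G_I).
\]
By \eqref{expand}, it remains to show that $\sum_Ig_I\one\{L_I\equiv-1\}\le1$.

Let $t^*$ be the largest $t$ with $(T_t+k,V_t+k,D_t-k)\in\mathcal C$. Suppose that $I$ contributes to the sum. From the last member of $I$ onward, setting the labels in $I$ to 1 shifts the counts by exactly $(k,k,-k)$. Hence $t^*$ exists, $\tau_I=t^*$ and $D_I+k=D_{t^*}$. At most $\binom{D_{t^*}}k$ sets contribute, and each contributes the reciprocal of this number.
\end{proof}

We also need to know how $\sigma(x,\zeta)=\sqrt{\alpha T^*(\zeta)}$ depends on the data $x$.

\begin{lem}\label{stab}
Let $x'$ differ from $x$ in $k$ coordinates, and let $\zeta\ge0$.
\begin{enumerate}
\item[(a)] If the family is monotone and the changes turn original wins of one candidate into decoy wins of that candidate, then $\sigma(x',\zeta)\le\sigma(x,\zeta)$.
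\item[(b)] For any family, suppose that $z,s\ge1$, $\Lambda\ge2$ and $\Lambda s\ge zk\sqrt{1+\bar w}$. Then $\sigma(x,\zeta)<s$ implies $\sigma(x',\zeta+1/z)<\Lambda s$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a list for $x'$, with counts $(T',D')$ and ratio $w'$. Apply the same candidate and the same score cutoff to $x$. If the resulting list has more than $T'$ members, shorten it to $T'$. Call its counts $(T,D)$.

In (a), monotonicity gives $T=T'$ and $D\le D'$, so admissibility is inherited.

In (b), we have $T'-k\le T\le T'$ and $D\le D'+k$. Suppose that the list for $x'$ is $(\zeta+1/z)$-admissible and that $\alpha T'\ge\Lambda^2s^2$. Then
\[
\alpha T-w'(1+D)\ge(\zeta+1/z)\sqrt{(1+w')\alpha T'}-(1+w')k\ge\zeta\sqrt{(1+w')\alpha T}.
\]
Also $\alpha T\ge\Lambda^2s^2-\Lambda s\ge s^2$. Hence $\sigma(x,\zeta)\ge s$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Write $\sigma=\sigma(X,\zeta)$, $\bar\sigma=\sigma\vee z$, $z'=z-1/z$ and $\rho=z/(z-1)$. Define
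\[
s_j=z\rho^j,\qquad A_j=\{s_j\le\sigma<s_{j+1}\},\qquad j\ge0 .
\]
If a candidate with ratio $w$ has a certified list, then \eqref{cert} and $\alpha T\le\sigma^2$ give $\sigma>z\sqrt{1+w}$. So the events $A_j$ cover $\{\sigma>0\}$, and we need only consider pairs $(\theta,j)$ with $s_{j+1}>z\sqrt{1+w_\theta}$. For such a pair, put
\[
w=w_\theta,\qquad u=z's_j/\sqrt{1+w},\qquad k=\lceil u\rceil .
\]
We have $u>z'(z-1)\ge16/3$, so $k\ge6$. Moreover $z(s_{j+1}-s_j)=s_{j+1}>\sqrt{1+w}$. Consequently
\begin{equation}\label{kb}
k-1\ge\tfrac56u,\qquad k\le zs_{j+1}/\sqrt{1+w}.
\end{equation}

\medskip\noindent\emph{Step 1: a pathwise bound.}
On $A_j$, consider a certified list of $\theta$ with counts $(T,V,D)$. Put
\[
y=\alpha T\Big(1-\frac1{z\sigma}\Big),\qquad \Delta=y-w(1+D).
\]
Then $y\le\sigma^2$, and \eqref{cert} gives
\[
\Delta\ge z\sqrt{1+w}\,\sigma-\sigma/z\ge z'\sqrt{1+w}\,\sigma\ge(1+w)u .
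\]
For $0\le l\le k-1$, the numerator $y-l$ of the $l$th factor of $M_k(y,D)$ therefore exceeds its denominator, by $\Delta-(1+w)l>0$. Using $\log(a/b)\ge(a-b)/a$ and comparing the sum with an integral, we get
\begin{align*}
\log M_k(y,D)&\ge\frac1{\sigma^2}\sum_{l=0}^{k-1}\big(\Delta-(1+w)l\big)
\ge\frac1{\sigma^2}\Big(\Delta u-\frac{(1+w)u^2}2\Big)\\
&\ge\frac{z'^2}2\Big(1-\Big(1-\frac{s_j}\sigma\Big)^2\Big)
\ge\frac{z^2}2(1-z^{-2})^3\ge\frac{z^2-3}2 .
\end{align*}
Let $\Gamma=e^{(z^2-3)/2}$. If $V\ge y$, then $M_k(V,D)\ge(V/y)^kM_k(y,D)\ge(V/y)^k\Gamma$. Thus, whether or not $V\ge y$,
\begin{equation}\label{path}
\frac{V}{\alpha T}\le1-\frac1{z\sigma}+U_{\theta j},\qquad
U_{\theta j}=\Big(\big(\max_tM_k(V_t,D_t)/\Gamma\big)^{1/k}-1\Big)_+ .
\end{equation}

\medskip\noindent\emph{Step 2: the error at one scale.}
In case (a), set $\gamma=\Lambda_\theta=1$ and $B=\{\sigma<s_{j+1}\}$. In case (b), set
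\[
\gamma=e,\qquad\Lambda_\theta=z^2\sqrt{\frac{1+\bar w}{1+w_\theta}},\qquad
B=\{\sigma(X,\zeta+1/z)<\Lambda_\theta s_{j+1}\}.
\]
By Lemma~\ref{stab} and \eqref{kb}, the sets $A_j$ and $B$ satisfy the hypothesis of Lemma~\ref{flip}, conditionally on $\xi$ in case (b). The density of $\xi+1$ is at most $e$ times that of $\xi$. So in both cases $P(B)\le\gamma P(\sigma<\Lambda_\theta s_{j+1})$.

For $a>0$, apply Lemma~\ref{flip} with $\mathcal C=\{(T,V,D):V,D\ge0,\ M_k(V,D)\ge a\}$. It gives
\[
P\big(A_j\cap\{\max_tM_k(V_t,D_t)\ge a\}\big)\le P(B)/a .
\]
Integrating this tail bound and using \eqref{kb},
\begin{equation}\label{scale}
E[U_{\theta j}\one_{A_j}]\le\frac{P(B)}\Gamma\int_1^\infty v^{-k}\,dv
\le\frac{6\gamma\sqrt{1+w_\theta}}{5\Gamma z'}\cdot\frac{P(\sigma<\Lambda_\theta s_{j+1})}{s_j}.
\end{equation}

\medskip\noindent\emph{Step 3: summing over the scales.}
If $\sigma<\Lambda_\theta s_{j+1}$, then $s_j>\bar\sigma/(\Lambda_\theta\rho)$. Since $\sum_{l\ge0}\rho^{-l}=z$, it follows that
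\[
\sum_j\frac{\one\{\sigma<\Lambda_\theta s_{j+1}\}}{s_j}\le\frac{\Lambda_\theta\rho z}{\bar\sigma}.
\]
For $z\ge3$ we have $\frac65\rho(z/z')e^{3/2}\le\frac65\cdot\frac32\cdot\frac98e^{3/2}<9.1$. On $\{\sigma=0\}$ no list is certified, and $0\le1-1/(z\bar\sigma)$. Summing \eqref{scale} over $(\theta,j)$ and using \eqref{path}, we obtain
\[
\frac1\alpha E\Big[\max_{R\text{ certified}}\FDP(R)\Big]
\le1-\Big(\frac1z-9.1\,e^{-z^2/2}\gamma\sum_\theta\Lambda_\theta\sqrt{1+w_\theta}\Big)E\frac1{\bar\sigma}.
\]
The quantity $\gamma\sum_\theta\Lambda_\theta\sqrt{1+w_\theta}$ equals $\sum_\theta\sqrt{1+w_\theta}$ in case (a), and $ez^2K\sqrt{1+\bar w}$ in case (b). As $9.1<10$ and $9.1e<25$, the term in parentheses is nonnegative in both cases. \qed

\subsection{Can the correction be smaller?}

Say that a procedure \emph{matches} $z$ if it always reports at least $T^*(z)$ hypotheses, chosen in any way. Direct maximization over the uncorrected candidates matches 0. Let $G,G_1,G_2,\dots$ be independent standard normal variables.

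\begin{thm}\label{lower}
Fix $\alpha\in(0,1)$ and $z\ge0$.
\begin{enumerate}
\item[(a)] Let $w>0$ be rational, and suppose that $z<E\max_{j\le K}G_j$. Then there are a number $d$, a family of $K$ mirandom candidates of ratio $w$, and a problem with iid decoys in which every procedure that matches $z$ has FDR above $\alpha$.
\item[(b)] Let $d\ge2$, and let the family consist of all $d(d+1)/2$ mirandom candidates. If $z<(\sqrt d-1)E(G-z)_+$, then there is a problem with iid decoys in which every procedure that matches $z$ has FDR above $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
We use $n$ false nulls whose original scores exceed all other scores. Every candidate places them first, as original wins. For large $n$ they form a $z$-admissible list. Let $n+V_\theta$ be the size of the longest $z$-admissible list of $\theta$, and put $Q_\theta=V_\theta/(n+V_\theta)$. Any set of $r$ discoveries has FDP at least $1-n/r$. A procedure that matches $z$ therefore has FDP at least $\max_\theta Q_\theta$. It suffices to arrange that $E\max_\theta Q_\theta>\alpha$.

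\medskip\noindent\emph{One candidate.}
Suppose first that the false nulls are followed by infinitely many true nulls, whose nonzero labels are iid and equal to 1 with probability $w/(1+w)$. Put $\nu=\alpha n/(1-\alpha)$. Let $S(v)$ be $v$ minus $w$ times the number of decoy wins before the $v$th true null original win. This is a centered random walk whose steps have variance $1+w$. The list ending at that win is $z$-admissible exactly when
\begin{equation}\label{walk}
S(v)\ge(1-\alpha)(v-\nu)+w+z\sqrt{(1+w)\alpha(n+v)} .
\end{equation}
In particular, $V$ is almost surely finite. Define
\[
Y=\frac{(Q-\alpha)(n+\nu)}{\sqrt\nu}=\frac{(1-\alpha)(V-\nu)}{\sqrt\nu}\cdot\frac{n+\nu}{n+V},
\]
which is an increasing function of $V$.

Fix $t$, and let $v$ be the least value of $V$ for which $Y>t$. As $n\to\infty$, we have $(1-\alpha)(v-\nu)/\sqrt\nu\to t$ and $\alpha(n+v)/\nu\to1$. By \eqref{walk} and the central limit theorem,
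\begin{equation}\label{clt}
\liminf_nP(Y>t)\ge P\big(\sqrt{1+w}\,(G-z)>t\big).
\end{equation}
For $t,\nu\ge1$, the event $Y<-t$ implies $V<\nu-t\sqrt\nu$. Then \eqref{walk} fails at $v=\lceil\nu-t\sqrt\nu\rceil\in[1,\nu]$, so
\[
S(v)<-(1-\alpha)t\sqrt\nu+1+w+z\sqrt{(1+w)\nu}.
\]
By Chebyshev's inequality, $P(Y<-t)=O(t^{-2})$ uniformly in large $n$. Integrating \eqref{clt} with Fatou's lemma now gives
\begin{equation}\label{parts}
\liminf_nEY_+\ge\sqrt{1+w}\,E(G-z)_+,\qquad
\limsup_nEY_-\le\sqrt{1+w}\,E(G-z)_- .
\end{equation}
For fixed $n$, keeping only the first $h$ nonzero true null labels changes $Q$ with probability tending to 0 as $h\to\infty$. Appending further hypotheses to a finite sequence cannot decrease $Q$.

\medskip\noindent\emph{Proof of (b).}
Use $h$ true nulls with iid continuous scores. Consider the candidates $c=\lambda=1/d_1$ and $c=\lambda=d/d_1$, whose ratios are $1/d$ and $d$. Each sees $h$ iid nonzero labels. We have $\max(Y_1,Y_2)\ge(Y_2)_+-(Y_1)_-$, and the mean of the right side depends only on the marginal laws. Let $h\to\infty$ and then $n\to\infty$. By \eqref{parts} and $E(G-z)_-=z+E(G-z)_+$, this mean has limit inferior at least
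\[
\sqrt{1+1/d}\,\big((\sqrt d-1)E(G-z)_+-z\big)>0 .
\]
Hence $E\max(Q_1,Q_2)>\alpha$ for suitable $n$ and $h$.

\medskip\noindent\emph{Proof of (a).}
If the $K$ candidates saw independent infinite sequences, then \eqref{clt} and the same tail bound would give
\[
\liminf_nE\max_\theta Y_\theta\ge\sqrt{1+w}\,\big(E\max_{j\le K}G_j-z\big)>0 .
\]
So we can fix $n$, $h$ and $\epsilon>0$ such that $E\max_\theta Q_\theta>\alpha+2K\epsilon$ for independent sequences of length $h$. It remains to realize these sequences.

Candidate $j$ will use a rational $c_j\le w/(1+w)$ and $\lambda_j=1-c_j/w$. It gives a true null a nonzero label with probability $c_j(1+1/w)$, whatever the value of $d$. We create $K$ groups of true nulls, with all scores in group $j$ iid uniform on $(-j,-j+1)$. For $j=1,\dots,K$ in turn, we make two choices.
\begin{itemize}
\item Take $c_j$ so small that, with probability at least $1-\epsilon$, candidate $j$ gives the label 0 to every hypothesis in the earlier groups.
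\item Take group $j$ so large that, with probability at least $1-\epsilon$, candidate $j$ gives at least $h$ of its members nonzero labels.
\end{itemize}
Finally, let $d_1$ be a common denominator of all the $c_j$ and $\lambda_j$.

Because the maps are balanced, the sorted nonzero labels of candidate $j$ in group $j$ are iid. They are also independent across $j$. Outside an event of probability at most $2K\epsilon$, the first $h$ of them are the nonzero labels that candidate $j$ sees directly after the false nulls. Thus $E\max_\theta Q_\theta>\alpha$.
\end{proof}

\begin{rem}
Part (a) uses a large $d$. The same bound holds for any fixed $d,c,\lambda$ if the candidates may use different score functions: let the $j$th function place group $j$ above the other groups. This includes the choice among $K$ scores in single-decoy competition.
\end{rem}

Recall that $E\max_{j\le K}G_j=\sqrt{2\log K}-O(\log\log K/\sqrt{\log K})$. For the family of all mirandom candidates, $1+w\le d_1/(d_1-i_\lambda)$ gives $\sum_\theta\sqrt{1+w_\theta}\le2d_1^2$. Solving the inequalities in Theorems~\ref{main}(a) and~\ref{lower} for $z$ yields the following.

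\begin{cor}\label{sharp}
Fix $\alpha$ and $\bar w$. Let $z^*(K)$ be the infimum of those $z$ that can be matched with FDR control, for every family of $K$ mirandom candidates with ratios at most $\bar w$. Then
\[
z^*(K)=\sqrt{2\log K}+O\Big(\frac{\log\log K}{\sqrt{\log K}}\Big).
\]
For the family of all mirandom candidates with $d$ decoys, the corresponding infimum is positive for every $d\ge2$. It lies between $(1-o(1))\sqrt{\log d}$ and $(2+o(1))\sqrt{\log d}$.
\end{cor}

\subsection{When can the correction be dropped?}

Let $R_\theta(x)$ be the list that candidate $\theta$ reports without correction. A selection rule $\hat\theta(x)$ either picks a candidate or declines, in which case nothing is reported.

\begin{defn}
A rule $\hat\theta$ is \emph{anchored} if there is a rule $\theta_0$ with the following property. Whenever $\hat\theta(x)=\theta$, $i\in R_\theta(x)$, and $x'$ differs from $x$ only in that $H_i$ is a decoy win for $\theta$, we have $\theta_0(x')=\theta$.
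\end{defn}

\begin{thm}\label{free}
Under the joint NLCP, reporting $R_{\hat\theta}$ controls the FDR at level $\alpha$ for every anchored rule $\hat\theta$.
\end{thm}

\begin{proof}
Fix $\theta$ and take $\mathcal C=\{(T,V,D):w_\theta(1+D)\le\alpha(T\vee1)\}$. Then $\FDP(R_\theta)\le\alpha M_1(V_\tau,D_\tau)$. Apply Lemma~\ref{flip} with $k=1$, $A=\{\hat\theta=\theta\}$ and $B=\{\theta_0=\theta\}$. Summing over $\theta$ bounds the FDR by $\alpha\sum_\theta P(\theta_0=\theta)\le\alpha$.
\end{proof}

Constant rules are anchored, so this contains the theorem of Emery et al. Moreover, any rule $\theta_0$, such as LBM with its random seed fixed, can be made anchored by a check on the observed data. Accept its choice if that choice is unchanged whenever a single discovery is turned into a decoy win, and decline otherwise. Some rules need no such check.

\begin{cor}\label{fdscor}
With a pre-determined $\lambda$, FDS controls the FDR at level $\alpha$ for all $m$ and $d$.
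\end{cor}

\begin{proof}
The choice of $c$ depends only on $R(1),\dots,R(i_\lambda)$. Let $\theta_0(x')$ be the choice that FDS makes after one p-value above $\lambda$ is replaced by $1/d_1$. It does not matter which one is replaced. If there is none, define $\theta_0(x')$ arbitrarily.

Suppose that FDS reports $H_i$ on the data $x$, so that $\tilde p_i\le(j^*\vee1)/d_1$. Lowering $\tilde p_i$ to $1/d_1$ changes $R(j)$ only for $j<j^*$, so it leaves $j^*$ unchanged. The same counts result from first making $H_i$ a decoy win and then performing the replacement that defines $\theta_0$. Hence FDS is anchored.
\end{proof}

The failure in Example~\ref{ex} is therefore due to the choice of $\lambda$.

\section{Discussion}

The tuning parameters of a multiple-decoy competition can be chosen from the data without giving up finite-sample FDR control. Maximizing over $K$ choices costs $\sqrt{2\log K}+o(1)$ standard errors in the worst case, while anchored choices cost nothing.

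Our optimality result has limits. It is asymptotic in $K$, and it counts all discoveries rather than true ones. For the family of all mirandom candidates it leaves a factor of two. We have not optimized the numerical constants: for that family with $d=3$, Theorem~\ref{main} needs $z\approx3.4$. Since \eqref{adm} forces $\alpha T>(1+w)z^2$, the theorem is useful only for long lists. For a few hundred peptides at 1\% FDR, Theorem~\ref{free} is the relevant result. We do not know whether the randomization in Theorem~\ref{main}(b) can be removed.

\textbf{Related work.}
\citet{ek} apply the multiple-decoy framework to variable selection, and \citet{df} place competition with a fixed ratio in a broader framework. \citet{rk} study whether the $+1$ can be reduced for a single competition, using designed arrangements of true and false nulls as we do in Theorem~\ref{lower}.

Earlier exact guarantees for adaptive tuning limit what the tuning may see. They use masking \citep{lf18}, a split of the decoys \citep{reset}, or a stopping rule for Storey's $\lambda$ \citep{gao}. When $j^*\ge1$, FDS with fixed $\lambda$ coincides with the procedure of \citet{sts}. Corollary~\ref{fdscor} also covers its switch to competition when $j^*=0$.

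Among methods that see all the labels, averaging e-values \citep{rb} is valid under any dependence between the candidates. However, it dilutes by a factor of $K$ the evidence that only one candidate finds. The method of \citet{ramdas} combines pre-specified analyses into fractional allocations instead of choosing one. The bounds of \citet{kr} and \citet{luo} can be combined over candidates by a union bound, but they control a tail probability of the FDP. Passing to the FDR adds that probability to the level, a loss that does not vanish for long lists as the loss in Remark~\ref{oracle} does. Control of the expected maximum FDP is the simultaneous criterion of \citet{xu}.

Factorial moments were used for tail bounds by \citet{sss}. The exponential perturbation in Theorem~\ref{main}(b) is modeled on the noisy thresholds of differential privacy \citep{dr}. The check after Theorem~\ref{free} is modeled on propose-test-release \citep{dl}. \citet{zj} use such stability for post-selection inference.

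\end{document}
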